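\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}^\theta}
\newcommand{\Diff}{\mathrm{Diff}_\partial}
\newcommand{\w}{\mathbf{w}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\lra}{\longrightarrow}

\title{Winding numbers of arcs and homological stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if moduli spaces of oriented surfaces with a tangential structure have homological stability at all, then they have it integrally with slope $2/3$, in a range independent of the structure. This slope is optimal. The result doubles the known slope for framed and $r$-Spin surfaces, and settles a question of Sierra about Spin surfaces at the prime $2$. For non-orientable surfaces we obtain slope $1/3$ for a class of structures including $\mathrm{Pin}^\pm$.
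\end{abstract}
\maketitle

\section{Introduction and statement of results}

Write $\Sigma_{g,b}$ for the orientable surface of genus $g$ with $b$ boundary components. Harer \cite{H} proved that the homology of its mapping class group is independent of $g$ and $b$ in a range of degrees growing with $g$. Boldsen \cite{Bol} and Randal-Williams \cite{RW} enlarged this to a range of slope $2/3$, and that slope cannot be improved.

Randal-Williams's theorem applies to surfaces with any tangential structure, provided that the path components of their moduli spaces stabilise. Its range depends on the structure: for one which is $k$-trivial in his sense, the slope is $\min(\tfrac23, \tfrac{2}{k+1})$. This gives slope $1/3$ for framings and $r$-Spin structures, and $2/5$ for Spin structures \cite{RW2}. In the Spin case Sierra \cite{Sie} obtained slope $1/2$ integrally and $2/3$ after inverting $2$. He showed that with $\bF_2$-coefficients either slope $2/3$ holds or $1/2$ is optimal, and left open which. We will show that slope $2/3$ always holds.

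\subsection{Moduli spaces of surfaces}

We follow the conventions of \cite{RW}. Let $\theta : B \to BO(2)$ be a map from a path-connected space, and $E \to B$ be the plane bundle it classifies. A \emph{$\theta$-structure} on a compact surface $S$ is a bundle map $\ell : TS \to E$. After fixing $\ell$ over $\partial S$, the moduli space is the homotopy quotient
$$\M(S) := \mathrm{Bun}_\partial(TS, E) /\!\!/ \Diff(S).$$
The boundary condition is arbitrary and is left out of the notation. Homology has integral coefficients unless we say otherwise.

\subsection{Stabilisation}

Gluing a $\theta$-cobordism to $\partial S$ gives a \emph{stabilisation map}. Between connected orientable surfaces these are compositions of maps
\begin{align*}
\alpha(g) &: \M(\Sigma_{g,b}) \lra \M(\Sigma_{g+1,b-1}),\\
\beta(g) &: \M(\Sigma_{g,b}) \lra \M(\Sigma_{g,b+1}),\\
\gamma(g) &: \M(\Sigma_{g,b}) \lra \M(\Sigma_{g,b-1}),
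\end{align*}
where the first two attach a band and the third a disc, carrying any $\theta$-structure. We say that $H_0$ \emph{stabilises} if all stabilisation maps are bijections on $\pi_0$ once the genus is large. This is the hypothesis of \cite[Theorem 1.2]{RW}.

\begin{thm}\label{thm:Main}
Suppose that $E$ is orientable. The following are equivalent.
\begin{enumerate}[(i)]
\item $B$ is simply connected.
\item $H_0$ stabilises for orientable surfaces.
\item Every stabilisation map between connected orientable surfaces, whose source has genus $g$, is an isomorphism on homology in degrees $3* \leq 2g-6$.
\end{enumerate}
\end{thm}

To give the precise ranges, let $r \geq 0$ generate the image of $\pi_2(B) \to \pi_2(BO(2)) = \bZ$. Thus $r=0$ for framings, $r=2$ for Spin and $\mathrm{Pin}^\pm$ structures, and $r$-Spin structures have invariant $r$. Put
$$c := \begin{cases} 2 & \text{if } r=1,\\ 4 & \text{if } r = 2,\\ 5 & \text{otherwise.}\end{cases}$$

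\subsection{Quantitative results for orientable surfaces}

\begin{thm}\label{thm:Or}
Let $B$ be simply connected. On homology,
\begin{enumerate}[(i)]
\item any $\alpha(g)$ is onto for $3* \leq 2g+3-c$ and an isomorphism for $3* \leq 2g-c$;
\item any $\beta(g)$ is onto for $3* \leq 2g+2-c$ and an isomorphism for $3* \leq 2g-1-c$;
\item any $\gamma(g)$ is an isomorphism for $3* \leq 2g+2-c$.
\end{enumerate}
\end{thm}

For $r=1$ these are the ranges which \cite{RW} gives for oriented surfaces. For framed and $r$-Spin surfaces the range $3* \leq 2g-6$ replaces the range $6* \leq 2g-8$ of \cite{RW2}.

For Spin surfaces we find that $H_d(\M(\Sigma_{g-1,1})) \to H_d(\M(\Sigma_{g,1}))$ is onto for $3d \leq 2g-4$ and an isomorphism for $3d \leq 2g-7$. This is exactly the range proved with $\bZ[\tfrac12]$-coefficients in \cite[Theorem A]{Sie}, and it decides Sierra's alternative in favour of slope $2/3$.

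In Section \ref{sec:Sharp} we show that the slope is optimal for $r$-Spin structures, for each $r \geq 1$, and that $c$ cannot be less than $4$ unless $r=1$. We do not know whether $5$ may be replaced by $4$.

\subsection{Quantitative results for non-orientable surfaces}

Here the genus is the number of $\mathbb{RP}^2$-summands. There are again maps $\alpha(g)$, $\beta(g)$, $\gamma(g)$ out of genus $g$, and also maps $\mu(g)$, which attach a twisted band and raise the genus by one.

\begin{thm}\label{thm:NonOr}
Suppose that $\theta$ is an isomorphism on $\pi_1$. For non-orientable surfaces, any $\mu(g)$ is onto on homology for $3* \leq g+1-c$, and any $\alpha(g)$, $\beta(g)$, $\gamma(g)$ or $\mu(g)$ is an isomorphism for $3* \leq g-2-c$.
\end{thm}

For $\mathrm{Pin}^+$ and $\mathrm{Pin}^-$ the range $3* \leq g-6$ replaces $4* \leq g-6$ and $5* \leq g-8$ respectively \cite[Theorems 4.18, 4.19]{RW2}. For $r=1$ our range is slightly smaller than that stated in \cite[\S 1.4]{RW}, for a reason given in Appendix \ref{app}. We do not claim that the slope or the hypothesis of Theorem \ref{thm:NonOr} is optimal.

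\subsection{Remarks on the proof}

We use the disordered arcs of Harr, Vistrup and Wahl \cite{HVW}, whose complex has connectivity of the required slope. In the presence of a $\theta$-structure an arc has a winding number, and only arcs of winding number zero undo a given stabilisation. We have to discard the others without losing slope.

Any four disordered arcs span a surface containing an arc of winding number zero, and this supplies a nullhomotopy, in the spirit of $k$-triviality \cite{RW}. On its own this observation loses slope. To lose nothing we show that the nullhomotopies agree over any five arcs, modulo terms which vanish by induction. That is a calculation in the abelianisation of a framed mapping class group of genus two. The principle that low-degree information of this kind yields slope $2/3$ comes from Galatius, Kupers and Randal-Williams \cite{GKRW}, and is also used in \cite{Sie}. Ma \cite{Ma} has a related method of extrapolating from a finite range for Hurwitz spaces. We need no finiteness hypothesis, which matters for framings.

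\subsection{Outline}

Section \ref{sec:Arcs} concerns arcs and framings, and Section \ref{sec:Res} constructs two resolutions. In Section \ref{sec:Coh} we formulate and verify the agreement of nullhomotopies, and in Section \ref{sec:Cons} we use it to compare the resolutions. Section \ref{sec:Pf} proves the theorems above.

\section{Systems of arcs}\label{sec:Arcs}

\subsection{Marked surfaces}

Fix a point $* \in B$ and a basis of the fibre $E_*$. A \emph{marked surface} is a compact connected surface $S$ with a boundary condition and disjoint oriented intervals $I_0, I_1 \subset \partial S$, having midpoints $b_0, b_1$. We frame $TS$ along these intervals by $(e_1,e_2)$, where $e_2$ is tangent to the interval and $e_1$ points inwards along $I_0$ and outwards along $I_1$. The boundary condition must send these frames to the chosen basis. Except at one point in Section \ref{sec:PfNonOr}, we are in one of two cases.
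\begin{enumerate}
\item[(O)] $B$ is simply connected, $S$ has genus $g$ and is oriented compatibly with the boundary condition, and $I_0 \cup I_1$ meets $\nu$ boundary circles. Put $n(S) := 2g+\nu$.
\item[(N)] $\theta$ is an isomorphism on $\pi_1$, $S$ is non-orientable of genus $g$, and $I_0$ and $I_1$ lie in the same circle and orient it in the same way. Put $n(S) := g$.
\end{enumerate}

\subsection{Systems}

An \emph{arc} is an isotopy class of embedded paths from $b_0$ to $b_1$. Let $U_k$ be the oriented surface made by joining a disc containing $I_0$ to a disc containing $I_1$ by $k$ bands, whose cores $v_1, \ldots, v_k$ leave $b_0$ in order from left to right and arrive at $b_1$ in order from right to left. Then $U_2$ is an annulus with $b_0$ and $b_1$ on different circles, and
$$U_3 \cong \Sigma_{1,1}, \qquad U_4 \cong \Sigma_{1,2}, \qquad U_5 \cong \Sigma_{2,1}.$$
A \emph{basis} of $U_k$ is the image of $(v_1, \ldots, v_k)$ under a mapping class.

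A \emph{copy of $U_k$} in $S$ is a subsurface which meets $\partial S$ in neighbourhoods of $b_0$ and $b_1$ and is diffeomorphic to $U_k$ respecting the frames there. A \emph{system} in $S$ is a tuple of arcs $\tau = (a_1, \ldots, a_k)$ which is a basis of a copy of $U_k$, called its \emph{span}, whose complement is connected, and is non-orientable if $S$ is. By the classification of surfaces, $\Diff(S)$ acts transitively on the systems of each length.

The complement $S'$ of the span may be marked \emph{after $\tau$}, using the parts of $I_0$ and $I_1$ next to $a_k$, or \emph{before $\tau$}, using those next to $a_1$. The systems in $S'$ are then the tuples $\sigma$ for which the concatenation $\tau\sigma$, respectively $\sigma\tau$, is a system in $S$. With either marking $S'$ belongs to the same case as $S$, and
$$n(S') = n(S)-k.$$
It suffices to check this for $k=1$. In case (O) the cut takes $(g,\nu)$ from $(g,1)$ to $(g-1,2)$, or from $(g,2)$ to $(g,1)$. In case (N) it lowers the genus by one, and the new marked intervals are joined by an arc of $\partial S$.

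\begin{lem}\label{lem:Sub}
If $\tau\sigma$ is a system, and $\tau'$ is a basis of a copy of $U_j$ inside the span $U$ of $\tau$, then $\tau'\sigma$ is a system.
\end{lem}
\begin{proof}
Disjoint arcs have connected complement exactly when they are independent in $H_1(S,\partial S;\bF_2)$. As $\tau$ freely generates $H_1(U,\{b_0,b_1\};\bF_2)$, it is enough that $\tau'$ be independent in this group. A sum of an odd number of its arcs has non-zero boundary. A non-empty sum of an even number is a closed cycle having intersection number $1$ with its first term.
\end{proof}

Let $N(S)$ be the chain complex freely generated in degree $k \geq 0$ by the systems of length $k$, with differential the alternating sum of the deletions of an arc.

\begin{thm}\label{thm:Conn}
$H_d(N(S))=0$ for $3d \leq n(S)-2$.
\end{thm}

In case (O) this follows from \cite[Theorem C]{HVW}, which says that the simplicial complex of systems is $\frac{2g+\nu-5}{3}$-connected. Case (N) is proved in Appendix \ref{app}.

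\subsection{Framings}

Framings of $U_k$ will always extend the given frames on $I_0 \cup I_1$. A framing $\phi$ assigns an integer winding number $\phi(a)$ to each arc or oriented simple closed curve $a$. The Dehn twist $t_\delta$ changes $\phi(a)$ by $\pm\langle a,\delta\rangle\phi(\delta)$ \cite{HJ}, and on closed curves $q := \phi+1 \bmod 2$ is a quadratic form on $H_1(U_k;\bF_2)$ \cite{Joh}.

The \emph{word} of a basis is its sequence of winding numbers. Every $\w = (w_1,\ldots,w_k) \in \bZ^k$ is the word of $(v_1,\ldots,v_k)$ for a framing $\phi_\w$, unique up to contractible choice. Write $f := w_1-w_2+w_3-\cdots$ for its alternating sum.

The boundary of $U_k$ runs along $v_1, v_2^{-1}, v_3, \ldots$, making a half turn between consecutive bands. Counting these half turns gives the following.
\begin{itemize}
\item The core of the annulus spanned by $(v_i,v_{i+1})$ has winding number $\pm(w_{i+1}-w_i)$.
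\item The two boundary arcs of $U_3$ have winding numbers $f \pm 1$.
\item The two boundary circles of $U_4$ have winding numbers $-1 \pm f$.
\item The two boundary arcs of $U_5$ have winding numbers $f \pm 2$.
\end{itemize}
Twisting about the core of such an annulus, or about a boundary circle of the span of four consecutive arcs, gives two ways to change a basis.
\begin{enumerate}
\item[(M1)] Consecutive entries $(w,w')$ may be replaced by $(w',2w'-w)$ or by $(2w-w',w)$. One arc is kept, and we say that the other is \emph{moved past} it. The parity of its winding number is unchanged.
\item[(M2)] Any even integer may be added simultaneously to four consecutive entries, and any integer may be if their alternating sum is even.
\end{enumerate}

\begin{lem}\label{lem:Small}\mbox{}
\begin{enumerate}[(i)]
\item Every framed $U_3$ contains an arc of even winding number.
\item Words of length $3$ having the same $f$ and the same $\gcd(w_2-w_1,w_3-w_2)$ are related by moves \textup{(M1)}.
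\item Every framed $U_4$ has a basis whose first arc has winding number $0$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), if all the $w_i$ are odd then $f\pm1$ is even. For (ii), the moves preserve $f$ and act on the vector of differences by the elementary matrices, and these data determine the word. For (iii), use (M2) directly if $f$ is even. If $f$ is odd then some entry is even: move it to the front and then use (M2).
\end{proof}

\section{Resolutions}\label{sec:Res}

Let $\ell$ be a $\theta$-structure on a marked surface $S$, covering $\bar\ell : S \to B$.

\begin{defn}
A \emph{capped arc} is a continuous path $a$ from $b_0$ to $b_1$ which is homotopic to an arc, together with a nullhomotopy of the based loop $\bar\ell \circ a$. The nullhomotopy trivialises $TS$ along $a$, and the resulting winding number of the arc is its \emph{label}.
\end{defn}

Every arc in a system can be capped. In case (N) this holds because its span is oriented compatibly with both frames, so $\bar\ell\circ a$ preserves the orientation of $E$. Altering the nullhomotopy by an element of $\pi_2(B)$ changes the label by an element of $r\bZ$. For each $j \in r\bZ$ we fix a based map $s_j : S^2 \to B$ which changes labels by $-j$, with $s_0$ constant.

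For $\w \in \bZ^k$, consider the space of $\theta$-structures on $S$ together with $k$ capped arcs which form a system and have labels $\w$. Let $X_\w(S)$ be its homotopy quotient by $\Diff(S)$, so that $X_\emptyset(S) = \M(S)$. Deleting the $i$th arc gives face maps $d_i$.

\begin{defn}
Let $L(S)$ be the total complex of $\bigoplus_{k \geq 0}\bigoplus_{\w \in \bZ^k} C_*(X_\w(S))[k]$, where $[k]$ raises degrees by $k$. Let $K(S) \subset L(S)$ be the subcomplex given by the words $\w=0^k$.
\end{defn}

\subsection{The layers of the resolutions}

Let $U \subset S$ be the span of a system $\tau$, framed by $\phi_\w$. Using the basis of $E_*$ this is a $\theta$-structure on $U$, and it makes the complement into a marked surface $S_\w$, marked after $\tau$. An arc in $U$ has a constant capping, whose label is its winding number.

Let $\rho$ be a capped system in $S$ which lies in $U$, with labels $\vv$. By Lemma \ref{lem:Sub}, gluing in $U$ and sending $\sigma$ to $\rho\sigma$ defines maps
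$$\iota_\rho : X_\uu(S_\w) \lra X_{\vv\uu}(S),$$
which commute with deleting arcs. Here paths in $S_\w$ are extended along $I_0$ and $I_1$ to reach $b_0$ and $b_1$. There are similar maps for the marking before $\tau$.

\begin{lem}\label{lem:Layers}
For either marking, $\iota_\tau$ is a weak equivalence.
\end{lem}
\begin{proof}
First let $\uu = \emptyset$. The group $\Diff(S)$ is transitive on systems, and the stabiliser of $\tau$ is equivalent to $\Diff(S_\w)$, by isotopy extension and because spaces of embedded arcs have contractible components \cite[Th\'eor\`eme 5]{Gra}. The paths in a given homotopy class also form a contractible space. So $X_\w(S)$ is equivalent to the homotopy quotient by $\Diff(S_\w)$ of the space of $\theta$-structures with cappings of $\tau$ having labels $\w$.

Restriction to $U$ is a fibration on this space. Its base consists of $\theta$-structures on $U$ with such cappings, which is equivalent to the contractible space of framings with word $\w$. Its fibre is the space of $\theta$-structures on $S_\w$. This proves the case $\uu=\emptyset$. In general that case identifies both source and target with $\M(S_{\w\uu})$.
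\end{proof}

Let $G(\w)$ be the group of mapping classes of $U_k$, relative to its boundary, which preserve $\phi_\w$ up to homotopy.

\begin{lem}\label{lem:Inv}
For $\psi \in G(\w)$ there are homotopies $\iota_\rho \simeq \iota_{\psi\rho}$, for all $\rho$, which commute with deleting arcs.
\end{lem}
\begin{proof}
Extended by the identity, $\psi$ is an element of $\Diff(S)$ commuting with $\Diff(S_\w)$. It therefore gives a natural homotopy, in the homotopy quotient, from $\iota_\rho$ to the map defined by $\psi\rho$ and the framing $\psi_*\phi_\w$. Now deform $\psi_*\phi_\w$ to $\phi_\w$. This can be done relative to $\partial U$, as $\partial U \setminus (I_0 \cup I_1)$ consists of intervals, and framings of an interval relative to its ends have contractible components. The cappings are unaffected, since $U$ is sent to $*$ throughout.
\end{proof}

\subsection{Arbitrary labels}

\begin{prop}\label{prop:L}
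$H_d(L(S))=0$ for $3d \leq n(S)-2$.
\end{prop}
\begin{proof}
Each $X_\w(S) \to \M(S)$ is a fibration, so by the Serre spectral sequence it suffices to treat the total complex of the fibres over a structure $\ell$. By the Eilenberg--Zilber theorem this is equivalent to
$$\bigoplus_{(a_1,\ldots,a_k)} C_*(P(a_1)) \otimes \cdots \otimes C_*(P(a_k))[k],$$
summed over all systems. Here $P(a)$ is the non-empty space of capped arcs in the class $a$, and the faces are given by the augmentations.

Choosing a point in each $P(a)$, write $C_*(P(a)) = \bZ \oplus \bar{C}(a)$ with $\bar C(a)$ the kernel of the augmentation. Expand the tensor products, and filter by the position $j \geq 0$ of the last factor of type $\bar C$. The associated graded is a sum of complexes $D \otimes N(S')$, where $D$ is free and concentrated in degrees $\geq j$, and $S'$ is the complement of the first $j$ arcs. As $3(d-j) \leq n(S)-j-2$, Theorem \ref{thm:Conn} shows that these have no homology in degree $d$.
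\end{proof}

\section{$m$-coherence}\label{sec:Coh}

This section is about framed surfaces of genus at most two, and involves $\theta$ only through $r$. Call an arc in a framed $U_k$ \emph{good} if its winding number lies in $r\bZ$.

\begin{defn}
For $\w \in \bZ^k$, let $A(\w)$ be the abelian group with a generator $[a]$ for each good arc in $(U_k,\phi_\w)$, and relations
\begin{enumerate}
\item[(R1)] $[a]=[a']$ if $a$ and $a'$ lie in a common copy of $U_j$ with $j \leq 3$,
\item[(R2)] $[\psi a]-[\psi a'] = [a]-[a']$ for $\psi \in G(\w)$.
\end{enumerate}
Say that $r$ is \emph{$m$-coherent} if one can choose a good arc $a_\vv$ in $(U_m,\phi_\vv)$ for each $\vv \in \bZ^m$, so that for every $\w \in \bZ^{m+1}$ we have
$$[a_1] = \cdots = [a_{m+1}] \in A(\w).$$
Here $a_i$ is the chosen arc in the span of the $v_j$ with $j \neq i$.
\end{defn}

\begin{prop}\label{prop:Coh}
The integer $1$ is $1$-coherent, $2$ is $3$-coherent, and every $r$ is $4$-coherent. That is, $r$ is always $(c-1)$-coherent.
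\end{prop}

The first claim is immediate from (R1). We prove the others in turn.

\subsection{The case $r=2$}

Choose the $a_\vv$ by Lemma \ref{lem:Small} (i). Let $V, V' \subset U_4$ be the spans obtained by omitting $v_{i+1}$ and $v_i$. By (R1) it is enough to find some good arc in $V$ and some good arc in $V'$ with the same class. Moving $v_i$ and $v_{i+1}$ past $v_{i-1}, \ldots, v_1$ gives a basis $(u,u',y,z)$ such that $(u,y,z)$ spans $V$ and $(u',y,z)$ spans $V'$.

If $y$ or $z$ is good, it lies in both. If $u$ is good, it spans a copy of $U_2$ with any good arc of $V'$. If $u'$ is good, move it past $u$. The new arc is good, lies in a copy of $U_2$ with $u'$, and spans a copy of $U_2$ with any good arc of $V$.

Otherwise all four winding numbers are odd, and the boundary arcs of $V$ and $V'$ are good. A twist about the core $\delta$ of the span of $(u,u')$ carries $V$ to $V'$. A boundary arc $s$ of $V$ meets $\delta$ once, so $s$ and its image both lie in a regular neighbourhood of $s \cup \delta$, which is a copy of $U_2$. \qed

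\subsection{Framings in genus two}

For $m=4$ we take $a_\vv$ to be the arc given by Lemma \ref{lem:Small} (iii). Fix $\w \in \bZ^5$, and write $U=U_5$, $\phi=\phi_\w$, $G=G(\w)$ and $A = A(\w)$. Every basis of $U$ has the same alternating sum $f$, as this is determined by the boundary arcs. Call a basis \emph{normal} if its word is
$$(0,0,0,0,f), \qquad (0,0,0,1,1+f) \text{ with $f$ even}, \qquad (0,1,1,1,1+f) \text{ with $f$ odd}.$$

\begin{lem}\label{lem:Normal}
If $a$ is the first arc of a basis and $\phi(a)=0$, then $[a]=[a']$ for the first arc $a'$ of some normal basis. The form $q$ has Arf invariant $1$ for the first word above, and $0$ for the other two.
\end{lem}
\begin{proof}
Applying Lemma \ref{lem:Small} (ii) to the second, third and fourth arcs, we may suppose that the word is $(0,u,u,u+e,u+e+f)$. We can now make the following changes.
\begin{itemize}
\item By (M2) on the last four entries, change $u$ by any even integer, or by any integer if $f$ is even.
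\item By (M1) on the last two entries, change $e$ by $\pm f$.
\item By Lemma \ref{lem:Small} (ii), replace $(0,u,u)$ by $(0,-u,-u)$, and so $(u,e)$ by $(-u,e+2u)$.
\end{itemize}
The first two fix the first arc, and the third preserves its class by (R1). If $f$ is even, they change $e$ by any even integer, so we reach $(u,e) = (0,0)$ or $(0,1)$. If $f$ is odd, they change $e$ by any multiple of $4$ or of $f$, so we reach $(0,0)$ or $(1,0)$.

Let $\delta_i$ be the core of the span of the $i$th and $(i+1)$st arcs. In the symplectic basis $\delta_1, \delta_2, \delta_1+\delta_3, \delta_4$, the Arf invariant is $(u+1)+(u+e)(f+1)$.
\end{proof}

In particular, framings of $U$ are classified up to diffeomorphism by $f$ and the Arf invariant (compare \cite[\S 2]{RW2}), and any two normal bases differ by an element of $G$.

Each $a_i$ is the first arc of a basis of $U$: move $v_i$ to the end, and then change the basis of the span of the other four. By (R2) the formula
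$$\chi(\psi) := [\psi a]-[a]$$
is independent of the good arc $a$, and defines a homomorphism $\chi : G \to A$. By Lemma \ref{lem:Normal}, Proposition \ref{prop:Coh} will follow once we show that $\chi=0$.

\begin{lem}\label{lem:Tori}
If $\psi \in G$ is supported in a one-holed torus $T$ in the interior of $U$, then $\chi(\psi)=0$.
\end{lem}
\begin{proof}
In $U \setminus T$ choose a non-separating arc $e$ and a curve $\delta$ meeting it once. Joining $T$ to $e$ by a path and thickening gives a copy $V \supset T$ of $U_3$. It contains an arc $a$ of even winding number, and $\langle a,\delta\rangle = \langle e,\delta\rangle = \pm1$.

Let $\delta'$ be a band sum of $\delta$ with $\partial T$. By the Poincar\'e--Hopf theorem $\phi(\delta') = \phi(\delta)\pm2$, so $t_\delta t_{\delta'}^{-1}$ fixes $T$ and changes $\phi(a)$ by $\pm 2$. After applying a power of it to $V$ we have $\phi(a)=0$. Now $a$ and $\psi a$ both lie in $V$, so (R1) applies.
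\end{proof}

This covers twists about curves bounding tori, and twists about non-separating curves of winding number $0$. Let $t_\partial \in G$ be the boundary twist.

\begin{lem}\label{lem:Xi}
We have $\chi(t_\partial)=0$. If the Arf invariant is $0$, there is moreover a $\xi \in G$ with $\chi(\xi)=0$ which exchanges two disjoint tori of Arf invariant $0$.
\end{lem}
\begin{proof}
If the Arf invariant is $1$, then (M2) turns $(0,0,0,0,f)$ into $(f,f,f,f,f)$. For this basis the curves $\delta_i$ have winding number $0$, and $t_\partial = (t_{\delta_1}t_{\delta_2}t_{\delta_3}t_{\delta_4})^{10}$ by the chain relation.

Suppose that it is $0$. Take copies $V_1$ and $V_2$ of $U_3$ with words $(0,1,1)$ and $(f,f+1,f+1)$, and glue $I_1 \subset V_1$ to $I_0 \subset V_2$. The result has alternating sum $f$ and Arf invariant $0$, so we may identify it with $U$. An arc $x$ in $V_1$ and an arc $y$ in $V_2$ give an arc $xy$ in $U$.

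We claim that all such arcs with $\phi(xy)=0$ have the same class. The union of $V_1$ with a neighbourhood of $y$ is a copy of $U_3$, and likewise for $x$ and $V_2$. So $[xy]$ depends only on $j=\phi(x)$. By Lemma \ref{lem:Small} (ii) there are bases $(x,x',x'')$ of $V_1$ and $(y',y,y'')$ of $V_2$ whose words begin with $(j,j+1)$ and $(-j-1,-j)$. The arcs $xy$ and $x'y'$ are disjoint, with the first to the left of the second at both ends. The core of the span of $(x',x'')$ meets $x'y'$ once and misses $xy$. A regular neighbourhood of this curve and the two arcs is therefore a one-holed torus, so $[xy]=[x'y']$. This proves the claim.

Picture $U$ as a rectangle, with $I_0$ on the left and $I_1$ on the right, into which tori $T_1 \subset V_1$ and $T_2 \subset V_2$ have been inserted. Let $\xi$ be the half twist exchanging them by translations, with $T_1$ passing above $T_2$. Corresponding curves in $T_1$ and $T_2$ have equal winding numbers, and $\xi$ fixes the boundary, so $\xi \in G$.

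Let $s$ and $s'$ be the upper boundary arcs of $V_1$ and $V_2$. Then $\xi$ carries any arc $xs'$ to one of the form $sy$. Choosing $x$ with $\phi(xs')=0$, the claim gives $\chi(\xi)=0$. Finally $\xi^2$ is the product of $t_\partial^{\pm1}$ with twists about $\partial T_1$ and $\partial T_2$, so $\chi(t_\partial)=0$.
\end{proof}

\begin{lem}
The homomorphism $\chi$ is zero.
\end{lem}
\begin{proof}
We use standard facts about genus two mapping class groups, for which see \cite{FM}. Cap off $\partial U$ to obtain a closed surface $\Sigma$ with mapping class group $\Gamma$, and let $\Gamma[q]$ be the stabiliser of $q$. We first show that $\chi$ descends to $\Gamma[q]$.

The kernel of the capping homomorphism is a central extension of $\pi_1(\Sigma)$ by $\langle t_\partial\rangle$. Over a simple loop $\delta$ lies $t_{\delta_+}t_{\delta_-}^{-1}$, where $\delta_\pm$ are its two push-offs. By the Poincar\'e--Hopf theorem, an element of the kernel over any loop $\delta$ thus changes winding numbers by $\pm2\langle -,\delta\rangle$. It follows that $G \to \Gamma[q]$ is onto, and that its kernel is the preimage of the commutator subgroup of $\pi_1(\Sigma)$.

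That subgroup is generated by simple separating loops, since $\pi_1(\Sigma)$ is generated by four simple loops any two of which cross once. The push-offs of a simple separating loop bound tori in $U$. So $\chi$ descends to $\Gamma[q]$, by Lemmas \ref{lem:Tori} and \ref{lem:Xi}.

On $\Gamma[q]$ it vanishes on separating twists. It also vanishes on the twist about any curve with $q=1$, because such a curve lifts to $U$ with even winding number, which an element of the kernel of capping changes to $0$.

A chain of five curves gives a surjection $\mathrm{Br}_6 \to \Gamma$ from the braid group. The non-zero elements of $H_1(\Sigma;\bF_2)$ correspond equivariantly to pairs of strands, and a half twist of two strands maps to a Dehn twist about a curve in the corresponding class. Quadratic forms correspond to partitions of the strands into two parts of odd size, with $q=1$ on the pairs lying within a part. For a suitable chain our partition is $\{1,\ldots,k\} \cup \{k+1,\ldots,6\}$, where $k=5$ for Arf invariant $1$ and $k=3$ for Arf invariant $0$.

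Let $\mathrm{Br}'$ be the subgroup preserving each part. It is generated by half twists within the parts and by its own conjugates of $\sigma_k^2$. Hence on $\mathrm{Br}'$ the map $\chi$ is $\chi(\sigma_k^2)$ times the total linking number of the two parts. The braid $(\sigma_1\cdots\sigma_5)^6$ is trivial in $\Gamma$ and has linking number $5$ or $9$. The braid $(\sigma_{k-1}\sigma_k)^6$ maps to a separating twist and has linking number $4$. So $\chi$ vanishes on $\mathrm{Br}'$.

If $k=5$ then $\mathrm{Br}'$ maps onto $\Gamma[q]$, and we are done. If $k=3$ its image has index two. The element $\xi$ exchanges the unique classes with $q=1$ in $T_1$ and $T_2$. These are distinct and orthogonal, so are disjoint pairs, and lie in different parts. Thus $\xi$ represents the other coset, and $\chi(\xi)=0$.
\end{proof}

\section{The consequence of coherence}\label{sec:Cons}

\begin{thm}\label{thm:K}
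$H_d(K(S))=0$ for $3d \leq n(S)-c$.
\end{thm}
\begin{proof}
Put $m=c-1$, so that $m \leq 4$ and $r$ is $m$-coherent. We use induction on $n=n(S)$, over all marked surfaces. Fix $d$ with $3d \leq n-c$.

\vspace{1ex}
\noindent\textbf{Step 1.} For $0 \leq j \leq m$ consider capped systems divided into blocks as $\tau_j \cdots \tau_1\sigma$. Each $\tau_i$ is non-empty with arbitrary labels, and $\sigma$ is possibly empty with all labels $0$. Let $K_j$ be the total complex of the corresponding spaces $X_\w(S)$, with degrees raised by $\sum(|\tau_i|-1)+|\sigma|$. Its faces delete one arc, without emptying any $\tau_i$. Then $K_0=K(S)$, and deleting $\tau_j$ when it is a single arc gives a chain map $K_j \to K_{j-1}$.

The cone of this map is the complex in which $\tau_j$ may be empty. Filter it by the total number of arcs in the other blocks. By Lemma \ref{lem:Layers} the associated graded is quasi-isomorphic to a sum of complexes $L(S')[s]$ with $s \geq 0$, where $S'$ is the complement of $j-1+s$ arcs, marked before them. We have
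$$3(d-s) \leq n-m-1-3s \leq n(S')-2,$$
so by Proposition \ref{prop:L} the cone has no homology in degree $d$. Hence $H_d(K_m) \to H_d(K(S))$ is onto.

\vspace{1ex}
\noindent\textbf{Step 2.} For a word $\w$, let $Y_\w$ be the total complex of the spaces $X_{\w 0^k}(S)$, using only the faces which delete one of the last $k$ arcs. By Lemma \ref{lem:Layers}, $\iota_\tau : K(S_\w) \to Y_\w$ is a quasi-isomorphism.

Filter $K_m$ by $s = \sum(|\tau_i|-1)$. The $s$th graded piece is a sum of complexes $Y_\w[s]$ with $\w$ of length $m+s$. For $s \geq 2$ we have $m \leq 2s$, and so
$$3(d-s) \leq (n-m-s)-c.$$
By induction these pieces have no homology in degree $d$. So $H_d(F) \to H_d(K(S))$ is onto, where $F \subset K_m$ is the part with $s \leq 1$. Explicitly, $F$ is the cone of
$$\bigoplus_{\w \in \bZ^{m+1}} \bigoplus_{i=1}^m Y_\w \xrightarrow{\ \pm(d_i-d_{i+1})\ } \bigoplus_{\vv \in \bZ^m} Y_\vv.$$
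The map $F \to K(S)$ is zero on the left-hand terms. On $Y_\vv$ it is the map $p$ which forgets the first $m$ arcs.

\vspace{1ex}
\noindent\textbf{Step 3.} Write the chosen arc $a_\vv$ as an edge path in $v_1^{\pm1}, \ldots, v_m^{\pm1}$. Given a capped system $\tau\sigma$ where $\tau$ has labels $\vv$, concatenate the paths and nullhomotopies of $\tau$ in the same way. This gives a capped arc of label $j = \phi_\vv(a_\vv) \in r\bZ$, and altering it by $s_j$ gives one of label $0$, say $a(\tau)$.

By Lemma \ref{lem:Sub}, the rule $\tau\sigma \mapsto a(\tau)\sigma$ defines maps of spaces $X_{\vv 0^k}(S) \to X_{0^{k+1}}(S)$. They commute with deleting arcs of $\sigma$, and deleting $a(\tau)$ recovers $p$. With the usual signs they therefore form a chain nullhomotopy $h : Y_\vv \to K(S)$ of $p$.

Using $h$, the map $F \to K(S)$ is chain homotopic to the map which is zero on each $Y_\vv$ and is $\pm(hd_i-hd_{i+1})$ on the $i$th copy of $Y_\w$. It remains to show that these differences induce the zero map $H_{d-1}(Y_\w) \to H_d(K(S))$.

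\vspace{1ex}
\noindent\textbf{Step 4.} Fix $\w \in \bZ^{m+1}$, and a system $\tau$ with span $U$ framed by $\phi_\w$. Cap each good arc $a \subset U$ by $s_{\phi_\w(a)}$. Then $\iota_a$ is a nullhomotopy of $\iota_\emptyset : K(S_\w) \to K(S)$, so two good arcs determine a map
$$o(a,a') := (\iota_a-\iota_{a'})_* : H_{d-1}(K(S_\w)) \lra H_d(K(S)).$$
It depends only on the homotopy classes of the paths, and $o(a,a')+o(a',a'')=o(a,a'')$. As $hd_i\iota_\tau = \iota_{a_i}$, we must show that $o(a_i,a_{i+1})=0$. By $m$-coherence it suffices to check that $o$ respects the two relations.

For (R1), let $a$ and $a'$ lie in a copy $V \subset U$ of $U_j$ with $j \leq 3$. By Lemma \ref{lem:Sub} its complement $S'$ is a marked surface with $n(S')=n-j$. Both $\iota_a$ and $\iota_{a'}$ factor through the chain map $K(S_\w) \to K(S')$ which glues in $U \setminus V$. So $o(a,a')$ factors through $H_{d-1}(K(S'))$, and this vanishes by induction since $3(d-1) \leq n-j-c$.

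For (R2), Lemma \ref{lem:Inv} gives homotopies $\iota_a \simeq \iota_{\psi a}$ and $\iota_{a'} \simeq \iota_{\psi a'}$ which become the same self-homotopy of $\iota_\emptyset$ on deleting the first arc. Their difference is a chain homotopy, showing that $o(a,a')=o(\psi a,\psi a')$.
\end{proof}

\section{Proofs of the stability theorems}\label{sec:Pf}

\subsection{Attaching a band}

The following is the usual spectral sequence argument, as used in \cite{HVW}.

\begin{prop}\label{prop:Band}
The map $X_{(0)}(S) \to \M(S)$ is onto on $H_q$ for $3q \leq n(S)-c$, and an isomorphism for $3q \leq n(S)-c-3$.
\end{prop}
\begin{proof}
We use induction on $n=n(S)$. By Lemma \ref{lem:Layers} there is a spectral sequence
$$E^1_{k,q} = H_q(\M(S_{0^k})) \Longrightarrow H_{k+q}(K(S)).$$
The twist about the core of the span of $(v_i,v_{i+1})$ lies in $G(0^k)$. It carries the system omitting $v_{i+1}$ to that omitting $v_i$. By Lemma \ref{lem:Inv} all the face maps out of the $k$th column thus agree on homology. They equal the map $x_{k-1}$ of the proposition for the surface $S_{0^{k-1}}$. Hence
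$$E^2_{2j,q} = \mathrm{coker}(x_{2j}), \qquad E^2_{2j+1,q} = \ker(x_{2j}).$$
As $n(S_{0^{2j}})=n-2j$, the inductive hypothesis gives $E^2_{k,q}=0$ whenever $k \geq 2$ and $3(k+q-1) \leq n-c$. So for $k \in \{0,1\}$ and $3(k+q) \leq n-c$ we have $E^2_{k,q}=E^\infty_{k,q}$, which is zero by Theorem \ref{thm:K}.
\end{proof}

Consider a stabilisation map which attaches a band, with target $\M(S)$. Mark $S$ at the ends of the cocore of the band. After a homotopy of the $\theta$-structure on the attached cobordism, which does not affect the map up to equivalence, we may assume that near the cocore it is the framing $\phi_{(0)}$. By Lemma \ref{lem:Layers} the stabilisation map is then equivalent to $X_{(0)}(S) \to \M(S)$.

\subsection{Proof of Theorem \ref{thm:Or}}\label{sec:PfOr}

The targets of $\alpha(g)$ and $\beta(g)$ have $n=2g+3$ and $n=2g+2$, so Proposition \ref{prop:Band} gives (i) and (ii).

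A map $\gamma(g)$ which does not close the last boundary component has a right homotopy inverse of type $\beta(g)$ \cite[Remark 7.3]{RW}. It is thus onto on homology in all degrees, and an isomorphism in those where $\beta(g)$ is onto.

For the last boundary component we use the disc resolution of \cite[\S 11]{RW}. The proof of \cite[Theorem 11.4]{RW} shows the following, in both the orientable and non-orientable cases. If the maps $\gamma(g)$ not closing the last boundary are onto in all degrees and isomorphisms in degrees $* \leq d$, then those closing it are isomorphisms in degrees $* \leq d$. This gives (iii). \qed

\subsection{Proof of Theorem \ref{thm:Main}}

Theorem \ref{thm:Or} shows that (i) implies (iii), which clearly implies (ii).

Suppose that $1 \neq x \in \pi_1(B)$. Frame $\Sigma_{g+1,1} = \Sigma_{g,1} \cup W$, where $W \cong \Sigma_{1,2}$, and regard this as a $\theta$-structure over the point $*$. As $E$ is orientable, $x$ lifts to a loop in its frame bundle. Insert this loop across a non-separating annulus in $W$. This changes the structure on $W$ without changing it on $\partial W$.

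Every structure obtained by gluing on the modified $W$ is non-trivial on $\pi_1$, whereas the framing of $\Sigma_{g+1,1}$ is trivial on $\pi_1$. So for no $g$ is this stabilisation map onto on $\pi_0$, and (ii) fails. \qed

\subsection{Proof of Theorem \ref{thm:NonOr}}\label{sec:PfNonOr}

The target of $\mu(g)$ belongs to case (N) and has $n=g+1$, so Proposition \ref{prop:Band} gives the claims about $\mu(g)$.

For the other maps we use the method of Wahl \cite{Wah}, in the form given in \cite[Proposition 6.6, Theorem 7.2]{RW}. It shows that if the maps $\alpha$, $\beta$ and $\mu$ are bijections on $\pi_0$ in large genus, then they are isomorphisms on each homology group in large genus. We check this hypothesis for $\alpha$ and $\beta$.

Mark the target at the ends of the cocore. It does not belong to case (N), but Lemma \ref{lem:Layers} applies without change. In large genus it contains a system of length $4$. Capping its arcs and applying Lemma \ref{lem:Small} (iii), every $\theta$-structure admits a capped arc of label $0$ which is a system. So $\alpha$ and $\beta$ are onto on $\pi_0$.

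Now compose a map $\beta$, a map $\alpha$ rejoining the two new circles, and a map $\mu$ on the resulting circle. The cobordism is non-orientable of genus $3$ with two boundary circles, so the composite is also a composition of three maps $\mu$, and is injective on $\pi_0$. Every $\alpha$ and every $\beta$ occurs in such a composite, and $\beta$ is onto, so both are injective on $\pi_0$.

Finally, $\alpha(g)$ and $\beta(g)$ commute with maps $\mu$ attached away from their band. In degrees $3* \leq g-2-c$ those maps are isomorphisms, so we may raise the genus until the result just quoted applies. The maps $\gamma(g)$ are treated as in Section \ref{sec:PfOr}. \qed

\subsection{Sharpness}\label{sec:Sharp}

The classes $\kappa_i$ are algebraically independent in the stable rational cohomology of mapping class groups \cite{Mil}. In genus $g$ they generate the same ring as those with $i \leq \lfloor g/3 \rfloor$ \cite{Mor}, so satisfy a relation in degree $2\lfloor g/3\rfloor+2$. For $r \geq 1$ the $r$-Spin moduli space of $\Sigma_{g,1}$ is a finite cover of the oriented one. By transfer the relation holds on it in genus $g$ but fails in large genus. So the $r$-Spin homology in this degree is not yet stable in genus $g$, and the slope $2/3$ is optimal.

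For the constant, let $B$ be simply connected and $r \neq 1$. Closed curves have winding numbers in $\bZ/r$. A torus obtained by $\alpha(0)$ from an annulus with core of winding number $1$ contains a non-separating curve of winding number $1$. There is a framed torus with the same boundary condition in which all non-separating curves have winding number $0$. So this $\alpha(0)$ is not onto on $\pi_0$, and Theorem \ref{thm:Or} would be false with $c=3$.

\appendix
\section{On complexes of arcs in non-orientable surfaces}\label{app}

In case (N) the complex of systems is the complex $C_0(S)$ of \cite[Theorem A.2]{RW}. The bound stated there is slightly too strong: it asserts that $C_0(S)$ is non-empty in genus $1$. We repeat that argument, homologically and with the corrected constant.

\begin{proof}[Proof of Theorem \ref{thm:Conn} in case \textup{(N)}]
Collapse a boundary arc joining $b_0$ to $b_1$ to a point $b$. Systems become nested families of one-sided loops at $b$. Let $N'(S) \supset N(S)$ be the analogous chain complex of all families of one-sided loops at $b$, disjoint away from $b$, with connected non-orientable complement. By \cite[Theorem 3.3]{Wah} the simplicial complex of these is $(g-3)$-connected, so $H_d(N'(S))=0$ for $d \leq g-2$.

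From such a family, repeatedly remove the outermost loop for as long as the first and last ends at $b$ belong to the same loop. Let $\rho$ be what remains, so that $\rho=\emptyset$ or $|\rho| \geq 2$. Filter $N'(S)$ by $|\rho|$. The bottom stage is $N(S)$. The other graded pieces are sums of complexes $N(S')[|\rho|]$, where $S'$ is the complement of $\rho$, marked at its two outermost corners.

These corners are joined by the original boundary circle, so $S'$ belongs to case (N). Cutting along the first loop of $\rho$ lowers the genus by $1$, and each further cut lowers it by at most $2$. So $g > n(S') \geq g-2|\rho|+1$. If $3d \leq g-2$ and $|\rho| \geq 2$ then
$$3(d+1-|\rho|) \leq g+1-3|\rho| \leq n(S')-2.$$
By induction on $g$ we get $H_{d+1}(N'(S)/N(S))=0$, and so $H_d(N(S))$ injects into $H_d(N'(S))=0$.
\end{proof}

\end{document}
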